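\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathbb{#1}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ad}[1]{\overline{#1}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
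\newcommand{\one}{\mathbf 1}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{The Loewner Energy through the Bergman Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang proved that the Loewner energy of a Jordan curve equals the Dirichlet energy of the log-derivative of its uniformizing maps, and also $1/\pi$ times its universal Liouville action. We give a direct proof of both identities, for all Jordan curves.

Along the Loewner flow, the Bergman kernel has a time derivative of rank one. This produces a unitary operator from $L^2$ of the time axis onto the Bergman space of the complement of the curve, and each identity is an instance of Parseval's formula. The same operator shows that the driving function is absolutely continuous whenever the action is finite. The proof involves no approximation by smooth curves, no quasiconformal maps and no determinants of Laplacians.
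\end{abstract}

\section{Introduction}

\subsection*{Background on Loewner energy}
An oriented Jordan curve $\g$ with a marked point, called its root, can be explored by slitting the sphere progressively along $\g$. Loewner's equation records this exploration in a continuous real function $W$, the driving function. The \emph{Loewner energy} of $\g$ is
\[
I^L(\g)=\frac12\int W'(t)^2\,dt
\]
if $W$ is locally absolutely continuous, and is infinite otherwise. It was introduced for chords by Friz and Shekhar \cite{FS} and by Wang \cite{W1}, and for loops by Rohde and Wang \cite{RW}. The definition is invariant under M\"obius maps. It appears to depend on the root and the orientation, and we will not assume that it does not.

\subsection*{Descriptions by conformal maps}
The purpose of this paper is to give a simple proof of the following two theorems of Wang \cite[Thm.~1.2, Thm.~1.4]{W2}. We write $dA$ for the area measure.

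\begin{thm}\label{thm_J}
Let $\g$ be a Jordan curve rooted at $\infty$. Let $h$ map each component of $\m C\setminus\g$ conformally onto a half-plane, fixing $\infty$. Then, in $[0,\infty]$,
\[
I^L(\g)=\frac1\pi\int_{\m C\setminus\g}\abs{\frac{h''}{h'}}^2dA
=\frac1\pi\int_{\m C\setminus\g}\big|\nabla\log|h'|\big|^2dA .
\]
\end{thm}

The identity for chords in $\m C\setminus\m R_+$ \cite[Thm.~1.1]{W2} is the case where $\g$ begins with $\m R_+$, since $W$ is constant along that half-line.

Now let $\G$ be a bounded Jordan curve. Let $F$ map the unit disk $\m D$ conformally onto the inside of $\G$, and let $G$ map $\m D^*=\{|z|>1\}$ conformally onto the outside, with $G(\infty)=\infty$. The \emph{universal Liouville action} of Takhtajan and Teo \cite{TT} is
\[
\bS(\G)=\int_{\m D}\abs{\frac{F''}{F'}}^2dA+\int_{\m D^*}\abs{\frac{G''}{G'}}^2dA+4\pi\log\abs{\frac{F'(0)}{G'(\infty)}} .
\]

\begin{thm}\label{thm_S}
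For every bounded Jordan curve $\G$, with any root and any orientation,
\[
I^L(\G)=\bS(\G)/\pi\qquad\text{in }[0,\infty].
\]
In particular, $I^L(\G)<\infty$ if and only if $\G$ is a Weil--Petersson quasicircle.
\end{thm}

It follows that the energy depends neither on the root nor on the orientation, as first shown in \cite{W1,RW}. The formula of \cite{W2} in terms of zeta-regularized determinants also follows (Corollary~\ref{cor_det}).

Here is the idea of the proof. Let $f_t$ be the centered Loewner maps, and consider the operator
\[
(Uu)(z)=\int u(t)\,\frac{f_t'(z)}{f_t(z)^2}\,dt .
\]
When $\g$ has zero area, $U$ is unitary from $L^2(dt/2)$ onto the space of holomorphic functions in $L^2(\m C\setminus\g,dA/\pi)$. Loewner's equation says that $U(W')=h''/h'$, which gives Theorem~\ref{thm_J} for curves of finite energy. The integrands of $\bS$ come from $U(W'-4v)$ for an explicit function $v$, and $|W'-4v|^2-W'^2$ is an exact derivative. This gives Theorem~\ref{thm_S} for curves of finite energy. For the converse statements, we recover $W$ by projecting onto the Bergman spaces of the slit domains.

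\subsection*{Relation to earlier work}
The proof in \cite{W2} first establishes an additivity property of the right-hand side of Theorem~\ref{thm_J}, using H\"older regularity theory for Loewner curves and Young integrals. It then computes the case of a linear driving function and passes by successive approximations to chords, arcs and loops. Theorem~\ref{thm_S} is obtained from there through determinants of Laplacians, a further approximation by smooth curves, and convergence results from \cite{TT}. The recent account \cite{W3} follows the same route, and remarks that a direct passage between the two formulas should exist. Sung and Wang \cite{SW} gave another explanation of Theorem~\ref{thm_S}, by showing that its two sides have the same first variation under quasiconformal deformations supported off the curve. We use none of these results. Our inputs for the two identities are Loewner's equation, the classical theorems of Carath\'eodory, Koebe, Bieberbach and Schwarz, and basic facts on Hilbert and Sobolev spaces.

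Several of the ideas have precedents. The derivative of the Bergman kernel is a form of Hadamard's variational formula, which underlies the couplings of SLE with the Gaussian free field \cite{Dub,IK}. Hedenmalm and Nieminen \cite{HN} turned Hadamard's formula into an isometry for smoothly growing domains. Viklund and Wang \cite{VW2} did so for foliations by Weil--Petersson curves, and applied it to a winding function to compute the Loewner--Kufarev energy. Their argument is the closest to ours in method, and Proposition~\ref{prop_U} is its analogue for a single slit. The time derivative of $\log h_t'$ is computed in \cite[Sect.~4]{W2}, and the orthogonality behind the additivity in \cite{W2} reappears in \eqref{eq_proj}. That $\arg h'$ has the same trace on both sides of a finite energy curve is part of the flow-line identity of \cite{VW1}; we prove the version we need in Lemma~\ref{lem_glue}.

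\medbreak
Section~\ref{sec_prelim} collects the facts we need on the Loewner flow. Sections~\ref{sec_U} and \ref{sec_S} prove the two identities for curves of finite energy. Section~\ref{sec_conv} shows that the energy is finite whenever either right-hand side is. Section~\ref{sec_WP} treats Weil--Petersson quasicircles and determinants.

\section{Preliminaries and notation}\label{sec_prelim}

Throughout, $\g$ is an oriented Jordan curve rooted at $\infty$, and $\Om=\m C\setminus\g$. We write $H_1$ and $H_2$ for the components of $\Om$ on the left and on the right of $\g$. Affine changes of $h$ do not affect $h''/h'$, so we may assume that $h$ maps $H_1$ onto the upper half-plane $\m H$ and $H_2$ onto the lower half-plane. By Carath\'eodory's theorem, each of these two maps extends to a homeomorphism of the closures.

We recall the definition of the driving function (see \cite[Sect.~6]{W2}, and \cite[Ch.~4]{Law} for Loewner's equation). The set $\g\setminus\{\infty\}$ is parametrized by capacity, on an interval $(T_-,T_+)$ containing $0$. We never need to know whether $T_\pm$ are infinite. Let $\Om_t=\m C\setminus\g(T_-,t]$. The conformal maps $f_t:\Om_t\to\m H$ send $\g(t)$ to $0$ and $\infty$ to $\infty$, and for $s<t$,
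\begin{equation}\label{eq_expansion}
f_t\circ f_s^{-1}(\xi)=\xi-(W_t-W_s)+\frac{2(t-s)}{\xi}+O(\xi^{-2}),\qquad \xi\to\infty .
\end{equation}
The expansion is uniform for $t$ in compact intervals. The function $W$ is continuous, and Loewner's equation reads $\partial_t(f_t(z)+W_t)=2/f_t(z)$. Hence, for $z,w\in\Om$ and without any assumption on $W$,
\begin{equation}\label{eq_flow}
\begin{gathered}
\partial_t\log f_t'(z)=\frac{-2}{f_t(z)^2},\qquad
\partial_t\log\big(f_t(z)-f_t(w)\big)=\frac{-2}{f_t(z)f_t(w)}\quad(z\ne w),\\
\partial_t\log\big(f_t(z)-\ad{f_t(w)}\big)=\frac{-2}{f_t(z)\ad{f_t(w)}} .
\end{gathered}
\end{equation}

We will follow three functions along the flow, each holomorphic in $z\in\Om_t$. They are listed on the left, and their counterparts for the whole curve are on the right:
\begin{align*}
N_t(z)&=\frac{f_t''(z)}{f_t'(z)}+\frac{f_t'(z)}{f_t(z)}, &
N(z)&=\frac{h''(z)}{h'(z)},\\
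A_t(z,w)&=\frac{f_t'(z)}{f_t(z)-f_t(w)}-\frac1{z-w}, &
A(z,w)&=\frac{\one_{z\sim w}\,h'(z)}{h(z)-h(w)}-\frac1{z-w},\\
B_t(z,w)&=\frac{f_t'(z)}{f_t(z)-\ad{f_t(w)}}, &
B(z,w)&=\frac{\one_{z\sim w}\,h'(z)}{h(z)-\ad{h(w)}} .
\end{align*}
Here $z\sim w$ means that $z$ and $w$ lie in the same component of $\Om$. We also set
\[
\rho_t(z)=|B_t(z,z)|=\frac{|f_t'(z)|}{2\Im f_t(z)},\qquad \rho(z)=|B(z,z)|,\qquad a_t(z)=\frac{f_t'(z)}{f_t(z)^2}.
\]
Differentiating \eqref{eq_flow} in $z$ gives
\begin{equation}\label{eq_AB}
\partial_tA_t(z,w)=\frac{2a_t(z)}{f_t(w)},\qquad \partial_tB_t(z,w)=\frac{2a_t(z)}{\ad{f_t(w)}} .
\end{equation}
If $W$ is locally absolutely continuous, then $\partial_t\log(f_tf_t')=-W'/f_t$, so that
\begin{equation}\label{eq_N}
\partial_tN_t(z)=W'(t)\,a_t(z).
\end{equation}

\begin{lem}\label{lem_ends}
Let $z,w\in\Om$.
\begin{enumerate}[(i)]
\item As $t\to T_-$, the functions $N_t,A_t,B_t$ tend to $0$, and $(f_t(z)-f_t(w))/f_t'(w)\to z-w$.
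\item As $t\to T_+$, they tend to $N,A,B$. Moreover $\arg f_t\to\pi$ on $H_1$ and $\arg f_t\to0$ on $H_2$.
\item At both ends, $f_t'(z)/f_t(z)\to0$.
\end{enumerate}
\end{lem}

\begin{proof}
A univalent map $\varphi$ on a domain $D$ satisfies Bieberbach's inequality
\begin{equation}\label{eq_bieb}
|\varphi''/\varphi'|\le 4/\dist(\cdot,\partial D).
\end{equation}
So if the domains of univalent maps $\varphi_t$ exhaust $\m C$, then $\varphi_t''/\varphi_t'\to0$ and $(\varphi_t(z)-\varphi_t(w))/\varphi_t'(w)\to z-w$, locally uniformly.

As $t\to T_-$, this applies to $f_t$. In addition $\rho_t(z)\le1/\dist(z,\partial\Om_t)\to0$ by the Schwarz lemma, and both $|f_t(z)|$ and $|f_t(z)-\ad{f_t(w)}|$ are at least $\Im f_t(z)$. This proves (i), and (iii) at $T_-$.

As $t\to T_+$, consider $\varphi_t=f_t\circ h^{-1}$ on $\m H$. Its boundary values are negative on $(-\infty,x_t)$, where $x_t=h|_{H_1}(\g(t))\to+\infty$. By reflection it extends univalently to $\m C\setminus[x_t,\infty)$, and these domains exhaust $\m C$. Therefore, locally uniformly on $H_1$,
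\[
f_t=\alpha_t+\beta_t\,(h+o(1)),\qquad \alpha_t=\varphi_t(0)\in\m R,\quad \beta_t=\varphi_t'(0)>0 .
\]
For each real $x$ we eventually have $\varphi_t(x)<0$, which forces $\alpha_t/\beta_t\to-\infty$. Hence $\arg f_t\to\pi$ and $f_t'/f_t\to0$ on $H_1$. The argument on $H_2$ is the same with the signs reversed. The expressions $f_t''/f_t'$, $A_t$ and $B_t$ are unchanged when $f_t$ is post-composed with a real affine map, so the limits in (ii) follow when $z\sim w$. When $z\not\sim w$, both $|f_t(z)-f_t(w)|$ and $|f_t(z)-\ad{f_t(w)}|$ eventually exceed $|f_t(z)|$, and the limits follow from (iii).
\end{proof}

\begin{lem}\label{lem_rect}
Suppose that $N$ is square integrable on bounded subsets of $\Om$, and let $\varphi=h^{-1}$ on either half-plane. Then $\varphi|_{\m R}$ is locally absolutely continuous, and $\varphi'(\cdot+iy)$ converges to its derivative in $L^1_\loc(\m R)$ as $y\to0$. In particular, $\g$ has zero area.
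\end{lem}

\begin{proof}
Let $R$ be a rectangle in the half-plane with one side on $\m R$. The set $\varphi(R)$ is bounded. By a change of variables, $\int_R|\varphi'|^2dA$ is its area and $\int_R|\varphi''/\varphi'|^2dA=\int_{\varphi(R)}|N|^2dA$. Thus $\varphi''\in L^1(R)$ by the Cauchy--Schwarz inequality, and $\varphi'(\cdot+iy)$ converges in $L^1_\loc$. Since $\varphi(\cdot+iy)\to\varphi$ locally uniformly, the limit is the derivative of $\varphi|_{\m R}$.
\end{proof}

\section{The isometry and the first identity}\label{sec_U}

Let $L^2$ be the space of complex functions on $(T_-,T_+)$, and $\cA$ the space of holomorphic functions on $\Om$, for which the respective norms
\[
\norm u^2=\frac12\int_{T_-}^{T_+}|u|^2dt,\qquad \norm\omega^2=\frac1\pi\int_\Om|\omega|^2dA
\]
are finite. With this normalization, the Bergman space of $\Om_t$ has the reproducing kernel
\[
K_t(z,w)=-\frac{f_t'(z)\ad{f_t'(w)}}{\big(f_t(z)-\ad{f_t(w)}\big)^2}=B_t(z,w)\ad{B_t(w,z)},
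\]
and $\cA$ has the reproducing kernel $K(z,w)=B(z,w)\ad{B(w,z)}$. If $\g$ has zero area, the Bergman space of $\Om_t$ is a closed subspace of $\cA$ with the same norm. We then write $\Pi_t$ for the orthogonal projection onto it. Let $\one_t$ be the indicator function of $(T_-,t)$.

\begin{prop}\label{prop_U}
For every Jordan curve $\g$, the formula
\[
(Uu)(z)=\int_{T_-}^{T_+}u(t)\,a_t(z)\,dt
\]
defines a contraction $U:L^2\to\cA$. If $\g$ has zero area, then $U$ is unitary and
\begin{equation}\label{eq_proj}
\Pi_tUu=U(\one_tu).
\end{equation}
\end{prop}

\begin{proof}
Since $K_t=-\partial_{\bar w}B_t$, equation \eqref{eq_AB} gives $\partial_tK_t(z,w)=2a_t(z)\ad{a_t(w)}$. By Lemma~\ref{lem_ends}, $K_t$ goes from $0$ at $T_-$ to $K$ at $T_+$. Put $k_w(t)=2\ad{a_t(w)}$. Taking $z=w$ shows that $k_w\in L^2$, and then
\[
\ip{\one_tk_w}{k_z}=K_t(z,w),\qquad \ip{k_w}{k_z}=K(z,w)=\ip{K(\cdot,w)}{K(\cdot,z)} .
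\]
The functions $K(\cdot,w)$ span a dense subspace of $\cA$, so $K(\cdot,w)\mapsto k_w$ extends to an isometry $V:\cA\to L^2$. Its adjoint is given by $(V^*u)(z)=\ip u{k_z}=(Uu)(z)$. Hence $U$ is a contraction, and $\norm{Uu}=\norm u$ exactly when $u$ is in the range of $V$.

Suppose that $\g$ has zero area, and fix $w\in\Om$. We have $U(\one_tk_w)=K_t(\cdot,w)$ and
\[
\norm{K_t(\cdot,w)}^2=K_t(w,w)=\norm{\one_tk_w}^2 .
\]
So $\one_tk_w$ is in the range of $V$ for every $t$. As $k_w$ never vanishes, only the zero function is orthogonal to all the $\one_tk_w$. Thus $V$ is onto and $U$ is unitary. Finally,
\[
U(\one_tu)(w)=\ip u{\one_tk_w}=\ip{Uu}{K_t(\cdot,w)}=(\Pi_tUu)(w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_J} for curves of finite energy]
Integrating \eqref{eq_N} and using Lemma~\ref{lem_ends}, we get $N=U(W')$. In particular $N\in\cA$, so $\g$ has zero area by Lemma~\ref{lem_rect}. Therefore $U$ is unitary and $\norm N^2=\norm{W'}^2=I^L(\g)$.
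\end{proof}

\section{The universal Liouville action}\label{sec_S}

Let $\G$ be a bounded oriented Jordan curve with root $\zeta_0$. We write it as the image of a curve $\g$ rooted at $\infty$ under a M\"obius map $\zeta(z)=\zeta_0+1/(z-q)$, so that $I^L(\G)=I^L(\g)$. Define $p$ by $\zeta(p)=F(0)$. The points $p$ and $q$ lie in different components of $\Om$. On these components we have respectively, up to unimodular factors,
\[
F^{-1}\circ\zeta=\frac{h-h(p)}{h-\ad{h(p)}},\qquad G^{-1}\circ\zeta=\frac{h-\ad{h(q)}}{h-h(q)} .
\]
Thus $(F^{-1})'\circ\zeta$ and $(G^{-1})'\circ\zeta$ are constant multiples of
\[
\frac{h'(z)(z-q)^2}{\big(h(z)-\ad{h(p)}\big)^2}\qquad\text{and}\qquad\frac{h'(z)(z-q)^2}{\big(h(z)-h(q)\big)^2}.
\]
On both components, the logarithmic derivative of this function is
\[
\omega=N-2A(\cdot,q)-2B(\cdot,p).
\]
The same formulas give $|F'(0)|^{-1}=\rho(p)|p-q|^2$ and $|G'(\infty)|=\rho(q)$. By conformal invariance of the Dirichlet integral,
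\begin{equation}\label{eq_S}
\bS(\G)/\pi=\norm\omega^2-4\ell,\qquad\text{where }\ \ell=\log\big(\rho(p)\rho(q)|p-q|^2\big).
\end{equation}

We now follow the two marked points along the flow. Define the functions of time
\[
P=f_t(p),\qquad Q=f_t(q),\qquad v=\frac1{\ad P}+\frac1Q,\qquad \delta=\log\frac{|P-\ad Q|^2}{4|PQ|}.
\]
By Lemma~\ref{lem_ends}(i), $|P-Q|/\Im P\to0$ as $t\to T_-$. Together with Lemma~\ref{lem_ends}(ii), this gives
\begin{equation}\label{eq_delta_ends}
\frac QP\to1\ \text{ and }\ e^\delta\sim\Big(\frac{\Im P}{|P|}\Big)^2\ \text{ at }T_-,\qquad
e^\delta\sim\frac{(|P|+|Q|)^2}{4|PQ|}\ \text{ at }T_+ .
\end{equation}
From \eqref{eq_flow} we have
\begin{equation}\label{eq_rho}
\partial_t\log\rho_t(p)=4\Big(\Im\frac1P\Big)^2 .
\end{equation}
When $W$ is locally absolutely continuous, we also have $\partial_t\log P=2/P^2-W'/P$ and likewise for $Q$, so that
\begin{equation}\label{eq_delta}
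\partial_t\log\frac{f_t'(p)}{P}=\frac{W'}P-\frac4{P^2},\qquad \delta'=W'\Re v-2\Re(v^2).
\end{equation}

\begin{lem}\label{lem_imv}
For every Jordan curve, $4\int_{T_-}^{T_+}(\Im v)^2dt=\ell$.
\end{lem}

\begin{proof}
Let $n_t=\log\big(\rho_t(p)\rho_t(q)|P-\ad Q|^2/|P-Q|^2\big)$. By \eqref{eq_flow} and \eqref{eq_rho},
\[
\partial_tn_t=4\Big(\Im\frac1P\Big)^2+4\Big(\Im\frac1Q\Big)^2-8\Im\frac1P\,\Im\frac1Q=4(\Im v)^2 .
\]
At $T_-$ we have $|P-\ad Q|^2\sim4\Im P\Im Q$, so $n_t\to-2\log|p-q|$ by Lemma~\ref{lem_ends}(i). At $T_+$ we have $|P-\ad Q|\sim|P-Q|$, so $n_t\to\log(\rho(p)\rho(q))$ by Lemma~\ref{lem_ends}(ii).
\end{proof}

\begin{proof}[Proof of the identity in Theorem~\ref{thm_S} for curves of finite energy]
By \eqref{eq_delta}, $|W'-4v|^2=W'^2+32(\Im v)^2-8\delta'$. Hence, for $s<t$,
\begin{equation}\label{eq_square}
\frac12\int_s^t|W'-4v|^2=\frac12\int_s^tW'^2+16\int_s^t(\Im v)^2-4(\delta_t-\delta_s).
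\end{equation}
By \eqref{eq_delta_ends}, $\delta$ is bounded above near $T_-$ and bounded below near $T_+$. So $W'-4v\in L^2$, and thus $v\in L^2$.

On the other hand, $1/P$ is square integrable near neither end. Otherwise \eqref{eq_delta} would show that $\log(f_t'(p)/P)$ has a finite limit there, contrary to Lemma~\ref{lem_ends}(iii). Therefore $\ad Pv=1+\ad P/Q$ tends to $0$ along some sequence at each end, and $\delta\to0$ along these sequences. Now \eqref{eq_square} and Lemma~\ref{lem_imv} give
\[
\norm{W'-4v}^2=I^L(\g)+4\ell .
\]
By \eqref{eq_AB}, \eqref{eq_N} and Lemma~\ref{lem_ends}, we have $\omega=U(W'-4v)$. We saw in Section~\ref{sec_U} that $U$ is unitary for curves of finite energy. So $\norm\omega^2=I^L(\g)+4\ell$, and \eqref{eq_S} concludes the proof.
\end{proof}

\section{Recovering the driving function}\label{sec_conv}

It remains to show that $I^L(\g)<\infty$ if $N\in\cA$ or $\omega\in\cA$. We treat the two cases together by means of a parameter $\eps\in\{0,1\}$. Set
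\[
Z_t=\sum_{w\in\{p,q\}}\big(A_t(\cdot,w)+B_t(\cdot,w)\big),\qquad \eta_t=N_t-\eps Z_t,
\]
and define $Z$ and $\eta=N-\eps Z$ in the same way from $A$ and $B$. For $\eps=0$ the points $p,q$ play no role and $\eta=N$. For $\eps=1$, equation \eqref{eq_AB} and Lemmas~\ref{lem_ends} and \ref{lem_imv} give
\[
\partial_tZ_t=4(\Re v)\,a_t,\qquad \eta=\omega+4i\,U(\Im v).
\]
In both cases, our hypothesis therefore implies that $\eta\in\cA$.

\begin{lem}\label{lem_glue}
If $\eta\in\cA$, then $\g$ has zero area, and there is a real function $\Theta\in W^{1,2}_\loc(\m C)$ such that $2i\,\partial\Theta=\eta$ almost everywhere.
\end{lem}

\begin{proof}
We have $Z=-m'/m$, where
\[
m(z)=\frac{(z-p)(z-q)}{\big(h(z)-h(w)\big)\big(h(z)-\ad{h(w)}\big)},\qquad w\in\{p,q\},\ w\sim z .
\]
This function is holomorphic and has no zeros in $\Om$. Its denominator is positive on $\g$, so $\mu=(m/|m|)^\eps$ extends continuously to $\m C$. As $h$ is univalent and bounded on bounded sets, $h'$ and hence $Z$ are square integrable on bounded sets. So is $N=\eta+\eps Z$, and Lemma~\ref{lem_rect} applies.

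Consider the unimodular function $Y=\mu\,h'/|h'|$ on $\Om$. It satisfies $dY=iY\Im(\eta\,dz)$ there. Let $\chi\in C_c^\infty(\m C)$, and let $\varphi=h^{-1}$ on $\m H$. Along the curve $x\mapsto\varphi(x+iy)$ we have $Y\,dz=\mu\,|dz|$. By Stokes' formula above this curve and Lemma~\ref{lem_rect},
\[
\int_{H_1}d(\chi Y\,dz)=\lim_{y\downarrow0}\int_{\m R}(\chi\mu)(\varphi(x+iy))\,|\varphi'(x+iy)|\,dx=\int_\g\chi\mu\,|dz| .
\]
The integral over $H_2$ has the opposite value, because the boundary orientation is reversed. Hence $\int_\Om\bar\partial(\chi Y)\,dA=0$. In other words, the distribution $\bar\partial Y$ on $\m C$ coincides with the pointwise derivative, which is square integrable. For a compactly supported function, the derivatives $\partial$ and $\bar\partial$ have the same $L^2$ norm by Plancherel's theorem. Applying this to $\chi Y$ shows that $Y\in W^{1,2}_\loc(\m C)$.

We finish with the usual lifting argument for circle-valued Sobolev maps \cite{Car}. The real form $\Im(\eta\,dz)=-i\,\ad Y dY$ is closed on $\m C$ as a distribution, since $d(\ad YdY)=d\ad Y\wedge dY=0$ almost everywhere. It is therefore equal to $d\Theta$ for some real $\Theta\in W^{1,2}_\loc(\m C)$.
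\end{proof}

\begin{prop}\label{prop_AC}
If $\eta\in\cA$, then $W$ is locally absolutely continuous and $W'-4\eps\Re v\in L^2$.
\end{prop}

\begin{proof}
\emph{Step 1. For each $t$, there is a constant $c_t$ such that}
\begin{equation}\label{eq_ct}
\Pi_t\eta=\eta_t+c_t\,f_t'/f_t .
\end{equation}
We transport functions to $\m H$ by $\hat\alpha=(\alpha\circ f_t^{-1})\,(f_t^{-1})'$, which preserves $L^2$ norms. Let $E$ be the transport of $\Pi_t\eta-\eta_t$. It is holomorphic in $\m H$, and we must show that $E(\xi)=c_t/\xi$. The chord $f_t(\g(t,T_+))$ accumulates on $\m R$ only at $0$. We claim that the transports of $\eta-\eta_t$ and of $\eta-\Pi_t\eta$ both extend holomorphically across $\m R\setminus\{0\}$, with real values there.

For the first, $\psi=h\circ f_t^{-1}$ extends by reflection to a univalent map near each point of $\m R\setminus\{0\}$, real on $\m R$. The claim follows from the formulas
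\[
\hat N-\hat N_t=\frac{\psi''}{\psi'}-\frac1\xi,\qquad
\hat Z-\hat Z_t=\frac{\psi'}{\psi-h(w)}+\frac{\psi'}{\psi-\ad{h(w)}}-\sum_{x\in\{P,\ad P,Q,\ad Q\}}\frac1{\xi-x},
\]
where $w$ is $p$ or $q$ according to the side of the chord.

For the second, write $\Theta\circ f_t^{-1}=\Theta_1+\Theta_0$, where $\Theta_1$ is harmonic in $\m H$ and $\Theta_0$ lies in the closure of $C_c^\infty(\m H)$ for the Dirichlet norm. Then $\partial\Theta_1$ is holomorphic. Integration by parts shows that $\partial\Theta_0$ is orthogonal to all square integrable holomorphic functions. So the transport of $\eta-\Pi_t\eta$ is $2i\,\partial\Theta_0=\partial_y\Theta_0+i\,\partial_x\Theta_0$. The function $\Theta_0$ is harmonic off the chord and has zero trace on $\m R$. Its odd extension is thus harmonic near $\m R\setminus\{0\}$, which proves the claim.

By reflection, $E$ extends holomorphically to $\m C\setminus\{0\}$. Moreover,
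\[
|E(\xi)|\le M/|\Im\xi|
\]
for some constant $M$. Indeed, the transport of $\Pi_t\eta$ is bounded by $\norm\eta/(2\Im\xi)$, by the reproducing property. The function $\hat N_t=1/\xi-(f_t^{-1})''/(f_t^{-1})'$ is bounded by $5/\Im\xi$, by \eqref{eq_bieb}. Finally $\hat Z_t$ is holomorphic in $\m H$, and by Koebe's one-quarter theorem each of its six terms, namely the four $1/(\xi-x)$ and the two $-(f_t^{-1})'/(f_t^{-1}-w)$, is bounded by $4/\dist(\xi,\m R\cup\{P,Q\})$.

Write $E=\sum_{n\in\m Z}e_n\xi^n$. On the circle $|\xi|=r$ we have $|\xi^2-r^2|=2r|\Im\xi|$, so $|(\xi^2-r^2)E(\xi)|\le2Mr$. Cauchy's estimate gives
\[
|e_{n-2}\,r^{n-1}-e_n\,r^{n+1}|\le2M\qquad\text{for all }r>0 .
\]
Hence $e_n=0$ for $n\ne-1$, and \eqref{eq_ct} follows.

\medskip
\emph{Step 2. Expansion at infinity.} By Proposition~\ref{prop_U}, $\eta=Uu$ for some $u\in L^2$. Put $b=u+4\eps\Re v$. Subtracting \eqref{eq_ct} at two times $s<t$ and using \eqref{eq_proj}, we get
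\[
N_t-N_s+c_t\frac{f_t'}{f_t}-c_s\frac{f_s'}{f_s}=\int_s^tb(r)\,a_r\,dr .
\]
In terms of $\xi=f_s(z)$ and $\phi_r=f_r\circ f_s^{-1}$, this reads
\[
\frac{\phi_t''}{\phi_t'}+(1+c_t)\frac{\phi_t'}{\phi_t}-\frac{1+c_s}\xi=\int_s^tb(r)\,\frac{\phi_r'}{\phi_r^2}\,dr .
\]
Let $X_r=W_r-W_s$. By \eqref{eq_expansion}, up to errors $O(\xi^{-4})$,
\[
\frac{\phi_t''}{\phi_t'}=\frac{4(t-s)}{\xi^3},\qquad
\frac{\phi_t'}{\phi_t}=\frac1\xi+\frac{X_t}{\xi^2}+\frac{X_t^2-4(t-s)}{\xi^3},\qquad
\frac{\phi_r'}{\phi_r^2}=\frac1{\xi^2}+\frac{2X_r}{\xi^3}.
\]
The coefficient of $\xi^{-1}$ shows that $c_t=c$ does not depend on $t$. The next two coefficients give
\[
(1+c)X_t=\int_s^tb(r)\,dr,\qquad (1+c)X_t^2-4c(t-s)=2\int_s^tb(r)X_r\,dr .
\]
The first equation holds for all $t>s$, so it implies $2\int_s^tb(r)X_r\,dr=(1+c)X_t^2$; this is also true if $c=-1$, when $b=0$. The second equation then gives $c=0$. Thus $W_t-W_s=\int_s^tb(r)\,dr$, as required.
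\end{proof}

For $\eps=0$, the proposition says that $N\in\cA$ implies $I^L(\g)<\infty$. This completes the proof of Theorem~\ref{thm_J}. For $\eps=1$, the next lemma shows that $\bS(\G)<\infty$ implies $I^L(\G)<\infty$, and completes the proof of the identity in Theorem~\ref{thm_S}.

\begin{lem}
If $W$ is locally absolutely continuous and $u=W'-4\Re v$ is in $L^2$, then $v\in L^2$, and hence $W'\in L^2$.
\end{lem}

\begin{proof}
By \eqref{eq_delta}, $\delta'=u\Re v+2|v|^2\ge|v|^2-u^2/4$. So $|\delta_t|\ge\big|\int_0^t|v|^2\big|-M$ for some constant $M$, and consequently $|v|^2e^{-|\delta|}$ is integrable on $(T_-,T_+)$.

Suppose that $v$ is not square integrable near $T_-$. Then $\delta\to-\infty$ there. By \eqref{eq_delta_ends}, $\Im P/|P|\to0$ and $|v|\sim2/|P|$. By \eqref{eq_rho},
\[
\partial_t\log\rho_t(p)=4(\Im P)^2/|P|^4\sim|v|^2e^{-|\delta|}
\]
is integrable near $T_-$. This contradicts $\rho_t(p)\to0$.

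Suppose that $v$ is not square integrable near $T_+$. Then $\delta\to+\infty$ there, so $|Q/P|$ tends to $0$ or to $\infty$ by \eqref{eq_delta_ends}. Exchanging $p$ and $q$ conjugates $v$ and preserves $u$ and $\delta$, so we may assume that $Q/P\to0$. Then $|v|\sim1/|Q|$ and $e^{-\delta}\sim4|Q/P|$. Near $T_+$ we obtain
\[
1/|P|^2\le|v|/|P|\sim|v|^2e^{-|\delta|}/4 .
\]
Hence $\partial_t\log(f_t'(p)/P)=(u+4\Re v)/P-4/P^2$ is integrable near $T_+$. This contradicts Lemma~\ref{lem_ends}(iii).
\end{proof}

\section{Weil--Petersson quasicircles and determinants}\label{sec_WP}

The condition $\bS(\G)<\infty$ is often taken as the definition of a Weil--Petersson quasicircle. The original definition asks that $\G$ be a quasicircle whose welding homeomorphism lies in the Weil--Petersson Teichm\"uller space $T_0(1)$. The two definitions agree by the following standard facts, neither of which involves the Loewner equation.

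\begin{theorem}\label{thm_cited}
Let $\G$ be a bounded Jordan curve.
\begin{enumerate}[(i)]
\item \textup{\cite[Thm.~11.1]{Pom}} If $(1-|z|)F''(z)/F'(z)\to0$ as $|z|\to1$, then $\G$ is asymptotically conformal, and in particular a quasicircle.
\item \textup{\cite[Ch.~2, Thm.~1.12]{TT}} If $\G$ is a quasicircle, then its welding lies in $T_0(1)$ if and only if $F''/F'\in L^2(\m D)$, if and only if $G''/G'\in L^2(\m D^*)$.
\end{enumerate}
\end{theorem}

If $F''/F'\in L^2(\m D)$, the mean value inequality gives the hypothesis of (i). So the last sentence of Theorem~\ref{thm_S} follows from the identity.

For completeness, we recover the determinant formula of \cite[Thm.~7.3]{W2}. We use the Polyakov--Alvarez computation of \cite[Sect.~8]{W2} in the opposite direction. Let $\det(D,g)$ be the zeta-regularized determinant of the Dirichlet Laplacian of a smoothly bounded domain $D$ with metric $g$. Let $K_g$ and $k_g$ be the Gauss and geodesic curvatures, and $\partial_n$ the outer normal derivative.

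\begin{theorem}[Polyakov--Alvarez formula \cite{OPS}]\label{thm_PA}
For $\sigma\in C^\infty(\ad D)$,
\[
12\pi\log\frac{\det(D,g)}{\det(D,e^{2\sigma}g)}=\int_D\big(|\nabla\sigma|_g^2+2K_g\sigma\big)\,d\mathrm{vol}_g+\int_{\partial D}\big(2k_g\sigma+3\,\partial_n\sigma\big)\,dl_g .
\]
\end{theorem}

\begin{cor}\label{cor_det}
Let $\G$ be a smooth Jordan curve on the sphere, with complementary domains $D$ and $D^*$, and let $g$ be conformal to the round metric. Then
\[
I^L(\G)=12\log\frac{\det(\m D,g)\det(\m D^*,g)}{\det(D,g)\det(D^*,g)} .
\]
\end{cor}

\begin{proof}
Add Theorem~\ref{thm_PA} over the two sides of a curve, with $\sigma$ smooth on the sphere. The boundary terms cancel and what remains is independent of the curve. So the ratio above does not depend on $g$. After a M\"obius map preserving $\m D$, we may assume that $\G$ is bounded, with inside $D$. We take $g=e^{2\psi}|dz|^2$, where $\psi=0$ on a large disk and $\psi=-2\log|z|$ near $\infty$.

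On $\m D$ we have $F^*g=e^{2\sigma}g$ with $\sigma=\log|F'|$. The right-hand side of Theorem~\ref{thm_PA} is then $\int_{\m D}|F''/F'|^2dA+4\pi\log|F'(0)|$.

On $\m D^*$ we have $G^*g=e^{2\sigma}g$ with $\sigma=\lambda+\theta$, where $\lambda=\log|G'|$ and $\theta=\psi\circ G-\psi$. The function $\theta$ vanishes near the unit circle, $\theta(\infty)=-2\lambda(\infty)$, and $K_g\,d\mathrm{vol}_g=-\Delta\psi\,dA$. Green's formula gives $\int\nabla\lambda\cdot\nabla\theta=0$ and $-2\int\lambda\,\Delta\psi=8\pi\lambda(\infty)$, and also
\[
\int\big(|\nabla\theta|^2-2\theta\Delta\psi\big)=\lim_{R\to\infty}\int_{1<|z|<R}\big(|\nabla(\psi\circ G)|^2-|\nabla\psi|^2\big)+8\pi\theta(\infty)=-8\pi\lambda(\infty).
\]
Here the limit equals $8\pi\lambda(\infty)$, by the change of variables $G$. The boundary term is $-4\pi\lambda(\infty)$, so the total is $\int_{\m D^*}|G''/G'|^2dA-4\pi\log|G'(\infty)|$. The two contributions add up to $\bS(\G)$, and Theorem~\ref{thm_S} applies.
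\end{proof}

The expression by the Neumann jump operator \cite[Thm.~1.3]{W2} is a restatement of this corollary through the surgery formula of \cite{BFK}.

\section{An informal discussion}

Nothing in this section is used above. In the coupling of SLE with the Gaussian free field \cite{Dub,IK}, the harmonic part of the field is a stochastic integral of $\Im(1/f_t)$ against the Brownian motion that drives the curve. The formula $h''/h'=U(W')$ is the deterministic counterpart of this representation, and the unitarity of $U$ plays the part of It\^o's isometry. The drift $4\Re v$ has the form of an SLE$(\rho)$ drift with interior force points at $p$ and $q$, so \eqref{eq_square} is of the same nature as the identities for the $\rho$-Loewner energy in \cite{Kru}.

\end{document}
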